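# Inverting the Markovian Projection in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-asset local stochastic volatility model is calibrated when its leverage matrix solves a singular McKean–Vlasov equation involving the conditional covariance given the spot. We prove that such a leverage matrix exists in every dimension and on every time horizon. The covariance process is bounded and elliptic, with no smallness or structural condition on its values.

For two or more assets, calibration determines the leverage only up to a rotation. We show that no fixed formula for this rotation keeps the Fokker–Planck equation parabolic. We therefore treat the rotation as a control, choose it so that entropy is dissipated, and prove that the choices can be made to converge strongly.

## 1 Introduction

Let $W$ be a $d$-dimensional Brownian motion, let $\xi$ be a process of invertible $d\times d$ matrices, and put $V_t=\xi_t\xi_t^\top$. A local stochastic volatility (LSV) model for $d$ assets, in Bachelier form, reads
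$$dX_t=L(t,X_t)\,\xi_t\,dW_t,\qquad X_0=x_0 .$$
The leverage matrix $L$ is to be chosen so that $X$ has the same fixed-time marginals as the local volatility model
$$dY_t=\sigma(t,Y_t)\,dW_t,\qquad Y_0=x_0 .$$
By the Markovian projection theorem [14, 5], it suffices that $L\,\mathbb E[V_t|X_t]\,L^\top=\sigma\sigma^\top$. Solving for $L$ leads to
$$dX_t=\sigma(t,X_t)\,R(t,X_t)\,\mathbb E[V_t|X_t]^{-1/2}\,\xi_t\,dW_t,\qquad X_0=x_0, \tag{1}$$
where $R$ is a field of orthogonal matrices. Constructing a solution is known as inverting the Markovian projection.

For $d=1$, equation (1) underlies the particle method of Guyon and Henry-Labordère [13]. Abergel and Tachet [1] solved the forward equation for short times under a smallness condition. Jourdain and Zhou [16] obtained weak solutions for a finite-state volatility whose values satisfy a structural condition. Lacker, Shkolnikov and Zhang [19] constructed stationary solutions for an independent diffusion factor. Further special cases are due to Djete [8] and Mustapha [20], and the general problem is listed as open in [3].

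Friz, Jourdain, Wagenhofer and Zhou [11] avoid the existence question by discretising time first, and prove that the marginals of their Euler scheme converge. Their work is our starting point: we also step forward in time, but we identify the limit as a solution. For several assets, regularised equations are analysed in [2], and local correlation models are calibrated numerically in [12]. We know of no earlier existence theorem for (1) with a matrix-valued factor.

The case $d\ge2$ contains an obstruction that is absent for one asset. Take two assets with volatilities $0.4$ and $0.2$ and a correlation equal to $\pm0.9$ with equal probability. With the obvious choice $R=I$, the Fokker–Planck equation of (1) is *backward* parabolic in one direction. Theorem 3.1 shows that every other formula fails for some model. Hence $R$ has to be treated as an unknown.

We make two assumptions.

**Assumption 1.** The function $\sigma:[0,T]\times\mathbb R^d\to\mathbb R^{d\times d}$ is smooth and bounded with all its derivatives, and $\Sigma=\sigma\sigma^\top$ is uniformly elliptic.

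**Assumption 2.** We have $\xi_t=\Xi(U_t,Z_t)$, with the following ingredients.

- $B$ is a Brownian motion of dimension $m\ge0$, and $d\langle W,B\rangle_t=\rho\,dt$ for a matrix $\rho$ of operator norm $|\rho|<1$.
- $Z$ solves $dZ_t=b(Z_t)dt+\beta(Z_t)dB_t$, $Z_0=z_0$, where $b,\beta\in C_b^\infty$ and $\beta\beta^\top$ is uniformly elliptic.
- $U$ is a measurable process with values in a Polish space, continuous in probability and independent of $(W,B)$.
- $\Xi$ is continuous, has bounded $z$-derivatives of all orders, and satisfies $\kappa^{-1}I\le\Xi\Xi^\top\le\kappa I$ for some $\kappa\geq1$.

This covers regime switching, independent rough or non-Markovian factors, and diffusion factors correlated with the spot. The constant $\kappa$ is arbitrary, and the values of $V$ need not commute.

A *weak solution* of (1) is a continuous adapted process satisfying (1) on a filtered space on which $(W,B)$ is a Brownian motion and $U$ is $\mathcal F_0$-measurable, with the laws prescribed above.

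**Theorem A.** *Let $d\ge2$ and $T>0$, and let Assumptions 1 and 2 hold. Then there is a Borel map $R:[0,T]\times\mathbb R^d\to SO(d)$ for which (1) has a weak solution. This solution satisfies $X_t\overset{d}{=}Y_t$ for all $t\le T$, and $v(t,x)=\mathbb E[V_t|X_t=x]$ satisfies $\int_0^T t\,\mathbb E|\nabla v(t,X_t)|^2dt<\infty$.*

The proof also applies for $d=1$, where $R\equiv1$ and the frames of Section 4 are not needed. We do not prove uniqueness or continuity of $R$. Unbounded factors, and rough factors correlated with $W$, are not covered.

The proof runs as follows. Along a time-stepping scheme, the entropy controls a Fisher information, up to a term $\mathcal C$ that depends on $R$. This term has mean zero over constant rotations, so a good rotation exists at each instant. However, the chosen rotations must converge *strongly*: fast switching would produce a mixture of leverage matrices in the limit, which is not an LSV model. The main step, Theorem 4.1, shows that a good rotation needs only a small adjustment when the law undergoes a weakly small change.

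Several tools are borrowed. Entropy estimates for cross-diffusion systems are classical [17], and a Fisher information bound is central in [19]. Mollifications that preserve entropy were studied in [7]. The frame in Section 4.3 is a variant of Tao's caloric gauge [21], estimated by Hedberg's method [15]. The $L^1$ argument in Section 5.3 follows Carrillo [6]. The selection in Section 6.1 adapts the constructions of Filippov [9] and Bressan [4] for nonconvex differential inclusions.

Section 3 proves the loss of parabolicity. Section 4 studies the cost $\mathcal C$, Section 5 analyses the scheme, and Section 6 proves Theorem A. Standard facts are collected in the Appendix.

## 2 Notation

Repeated indices $i,j$ are summed from $1$ to $d$, and $[A,A']=AA'-A'A$. Integrals without a domain are over $\mathbb R^d$. We write $\mathbb B(x,r)$ for a ball and $\mathbb B_r=\mathbb B(0,r)$. The symbols $\lesssim$ and $O(\cdot)$ hide constants, and $\asymp$ means $\lesssim$ in both directions.

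The density of $Y_t$ is denoted by $g_t$, or simply $g$. It is smooth and positive for $t>0$, and by Appendix 8.1
$$\int|\nabla g_t|^2/g_t\lesssim 1/t. \tag{2}$$

A *frame* for a positive definite matrix $v$ is a matrix $G$ with $GvG^\top=I$. Suppose that $v$ and $G$ depend on parameters. Differentiating $GvG^\top=I$ gives
$$\Gamma_i:=\partial_iG\,G^{-1}=\Omega_i-\tfrac12S_i,\qquad S_i=G\,\partial_iv\,G^\top,$$
where $S_i$ is symmetric and $\Omega_i$ is antisymmetric. We have $\partial_i\Gamma_j-\partial_j\Gamma_i=[\Gamma_i,\Gamma_j]$, and the antisymmetric part of this identity is
$$\partial_i\Omega_j-\partial_j\Omega_i=[\Omega_i,\Omega_j]+\tfrac14[S_i,S_j]. \tag{3}$$

## 3 Loss of Parabolicity for Explicit Leverage Rules

Let $d=2$ and $\sigma=I$. Let $V$ be constant in time, independent of $W$, and equal to $V_+$ or $V_-$ with probability $\frac12$ each. A *rule* is a $C^2$ map $v\mapsto G(v)$ that assigns a frame to each positive definite matrix, such as $v^{-1/2}$ or the inverse Cholesky factor.

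If $dX_t=G(\mathbb E[V|X_t])\,\xi\,dW_t$, then $\pi(t,x)=\mathbb P(V=V_+|X_t=x)$ solves
$$\partial_t(g\pi)=\tfrac12\partial_i\partial_j\big(gF^{ij}(\pi)\big),\qquad F(\pi)=\pi\,G(v_\pi)V_+G(v_\pi)^\top,$$
where $v_\pi=\pi V_++(1-\pi)V_-$. The principal part of this equation is $\frac12F'(\pi)^{ij}\partial_i\partial_j\pi$.

**Theorem 3.1.** *There is $\kappa>1$ such that for every rule one can find $V_\pm$ with spectrum in $[\kappa^{-1},\kappa]$ for which $F'(\frac12)$ has a negative eigenvalue.*

*Proof.* Fix a closed disc in the surface $\{\det v=1\}$. Tangent vectors to this surface correspond to traceless $S$, and two independent traceless symmetric $2\times2$ matrices never commute. So in coordinates on the disc, $[S_1,S_2]$ is a nowhere vanishing antisymmetric matrix whose norm does not depend on the rule. Moreover $[\Omega_1,\Omega_2]=0$.

By (3) and Stokes' theorem, there are a boundary point $v_0$ and a tangent vector at $v_0$ for which $S^2=I$ and $|\Omega|\ge\omega_0$. Here $\omega_0>0$ is independent of the rule.

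For $0<c<1$ put $V_\pm=G(v_0)^{-1}(I\pm cS)G(v_0)^{-\top}$. At $\pi=\frac12$ we have $v_\pi=v_0$ and $\Gamma:=\partial_\pi G\,G^{-1}=2c\,\Omega-cS$. Therefore
$$F'(\tfrac12)=(I+cS)+\tfrac12\big(\Gamma(I+cS)+(I+cS)\Gamma^\top\big)=(1-c^2)I+2c^2\,\Omega S .$$
The matrix $\Omega S$ is symmetric and traceless with norm $|\Omega|$. It remains to take $c$ close to $1$, depending only on $\omega_0$. ∎

For $G(v)=v^{-1/2}$, volatilities $m_1,m_2$ and correlation $\pm c$, the same computation gives $F'(\frac12)^{22}=1-2c^2m_1/(m_1+m_2)$. This equals $-0.08$ in the example of the introduction. Theorem 3.1 concerns the principal symbol, and we do not claim that weak solutions fail to exist for $R=I$.

## 4 Frames and Their Cost

### 4.1 States

Fix $C_0<\infty$ and $\gamma\in(0,\frac12]$. Their values are chosen in Section 5.

A *state* is a triple $\mathbf s=(t,p,M)$. Here $t\in[0,T]$, $p$ is a probability measure on $\mathbb R^d$ with second moment at most $C_0$, and $M=vp$ for a symmetric matrix field $v$ with $\kappa^{-1}I\le v\le\kappa I$. One should think of $p$ as the law of $X_t$ and of $v$ as $\mathbb E[V_t|X_t=\cdot\,]$. The set $\mathcal S$ of states is compact for the metric given by $|t-t'|$ plus the bounded Lipschitz distances.

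The *energy* of a state is
$$\mathcal E(\mathbf s)=\frac1t+\int\frac{|\nabla p|^2+|\nabla M|^2}{p}\ \asymp\ \frac1t+\int p\,\big(|\nabla\log p|^2+|\nabla v|^2\big).$$
It is infinite unless $p$ and $M$ have densities in $W^{1,1}$. Being a convex integral functional, $\mathcal E$ is lower semicontinuous, so the sets $\mathcal S_k=\{\mathcal E\le k\}$ are compact. By Rellich's theorem and tightness, convergence in $\mathcal S_k$ implies convergence of $(p,M)$ in $L^1$.

Our approximations will not be exactly calibrated, so we need some cut-offs for the case $p\ne g$. Put $u=\log(p/g_t)$, $\nu=\frac1d\log\det v$ and $\kappa_\gamma=1/\gamma+\log\kappa$. Define $\varphi$ through the median
$$\log\varphi=\gamma\log p+(1-\gamma)\operatorname{med}\{\log p+\nu-\kappa_\gamma,\ \log g,\ \log p+\nu+\kappa_\gamma\}. \tag{4}$$
Then $\varphi\asymp p$ everywhere, and $\varphi=p^\gamma g^{1-\gamma}$ where $|u|\le1/\gamma$.

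Let $\theta_0:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$\theta=\theta_0(\gamma u),\qquad w=\theta^2\varphi,\qquad \tilde v=I+\theta_0(\gamma u/2)\,(v-I).$$
Thus $\tilde v=v$ where $w>0$. If $p=g$, then simply $\theta=1$, $\varphi=w=g$ and $\tilde v=v$.

Since $p\asymp g$ on the support of these cut-offs, (2) gives
$$w\lesssim g,\qquad\int\Big(\frac{|\nabla w|^2}{g}+g|\nabla\tilde v|^2\Big)\lesssim\mathcal E(\mathbf s). \tag{5}$$

### 4.2 Admissible Rotations

Let $\mathcal R$ be the set of $R\in H^1_{loc}(\mathbb R^d;SO(d))$ that are constant outside a bounded set. We use the metric $\operatorname{dist}(R,R')=\int|R-R'|e^{-|x|}dx$.

For a state of finite energy and $R\in\mathcal R$, consider the frame $G=R\tilde v^{-1/2}$ of $\tilde v$. For $1\le a\le d$, let $D_a=\sigma_{ia}(t,\cdot)\partial_i$, and define $\Gamma_a,\Omega_a,S_a$ as in Section 2 with $D_a$ in place of $\partial_i$. Put $\iota=1$ if $d\ge3$ and $\iota=0$ if $d=2$. The *cost* of $R$ is
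$$\mathcal C(\mathbf s,R)=-\sum_{a,b}\int w\,(\Theta_{ab})_{ab},\qquad\Theta_{ab}=[\Omega_a,S_b]+\tfrac\iota2[S_a,S_b].$$
The set of *admissible* rotations is $\mathcal A(\mathbf s)=\{R\in\mathcal R:\mathcal C(\mathbf s,R)<1\}$.

**Theorem 4.1.** *Every state of finite energy has an admissible rotation. If $\mathbf s^n\to\mathbf s$, $\sup_n\mathcal E(\mathbf s^n)<\infty$ and $R\in\mathcal A(\mathbf s)$, then $\operatorname{dist}(R,\mathcal A(\mathbf s^n))\to0$.*

The cost is quadratic in gradients that converge only weakly, so keeping $R$ fixed does not suffice. We need three lemmas.

**Lemma 4.2.** *For Haar distributed $O\in SO(d)$, the mean of $\sum_{a,b}(O\Theta_{ab}O^\top)_{ab}$ is zero.*

*Proof.* For $d\ge3$, the mean of $O_{aa'}O_{bb'}$ is $\delta_{ab}\delta_{a'b'}/d$, and commutators are traceless. For $d=2$ the mean has an additional term that is antisymmetric in $(a',b')$. It does not contribute, because $\Theta_{ab}=[\Omega_a,S_b]$ is then symmetric. ∎

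**Lemma 4.3.** *There are bounded smooth functions $\mathsf c_{ab}^{a'}$, determined by $\sigma$ and antisymmetric in $(a,b)$, such that for all compactly supported $\zeta\in H^1\cap L^\infty$,*
$$\int\zeta\big([\Omega_a,\Omega_b]+\tfrac14[S_a,S_b]\big)=\int\Big(D_b\zeta\,\Omega_a-D_a\zeta\,\Omega_b+\zeta\sum_{a'}\mathsf c_{ab}^{a'}\Omega_{a'}\Big), \tag{6}$$
$$\Big|\int\big(D_a\zeta\,S_b-D_b\zeta\,S_a\big)\Big|\lesssim\int|\zeta|\big(|\Gamma|^2+|\Gamma|\big). \tag{7}$$

*Proof.* For $H^1$ functions we have $\int\partial_iG\,\partial_j(\zeta G^{-1})=\int\partial_jG\,\partial_i(\zeta G^{-1})$. This says that $\int\zeta[\Gamma_i,\Gamma_j]=\int(\partial_j\zeta\,\Gamma_i-\partial_i\zeta\,\Gamma_j)$. Replace $\zeta$ by $\zeta\sigma_{ia}\sigma_{jb}$, sum over $i,j$, and take the antisymmetric and symmetric parts. ∎

The next lemma uses that a point has zero capacity in the plane. Given balls $\mathbb B(x_k,r_k)$, write $N(\Lambda)=\bigcup_k\mathbb B(x_k,\Lambda r_k)$.

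**Lemma 4.4 (flat cut-offs).** *Given $C_*,\eta,\Lambda>0$, there are $\Lambda'>\Lambda$ and $\delta_0>0$ with the following property. Suppose that $r_k\le\delta_0$ and $\sum_kr_k^{d-2}\le C_*$, and let $a\ne b$. Then there is $\chi\in H^1(\mathbb R^d;[0,1])$ with $\chi=1$ on $N(\Lambda)$, $\chi=0$ outside $N(\Lambda')$, and*
$$\|D_a\chi\|_{L^2}+\|D_b\chi\|_{L^2}\le\eta .$$

We call such a $\chi$ *flat in the plane* $\{a,b\}$.

*Proof.* Let $c_\sigma$ bound $|\sigma|$ and $|\sigma^{-1}|$, and put $\bar\Lambda=c_\sigma\Lambda$. Split $y\in\mathbb R^d$ into $y'=(y_a,y_b)$ and the remaining coordinates $y''$. For $A>1$ set
$$f(y)=\Big(1\wedge\big(2-|y''|/\bar\Lambda\big)^+\Big)\Big(1\wedge\big(1-A^{-1}\log(|y'|/\bar\Lambda)\big)^+\Big).$$
Then $\int|\nabla_{y'}f|^2\lesssim\Lambda^{d-2}/A$.

Let $f_k(x)=f\big(\sigma(t,x_k)^{-1}(x-x_k)/r_k\big)$ and $\chi=\sup_kf_k$. The support conditions hold with $\Lambda'=c_\sigma\bar\Lambda(e^A+3)$. Also $\chi\in H^1$, because $\sum_k\|\nabla f_k\|_{L^2}^2<\infty$.

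On the support of $f_k$ we have $\sigma(t,x_k)^{-1}\sigma(t,x)=I+O(\Lambda'\delta_0)$. Hence
$$\int|D_a\chi|^2\le\sum_k\int|D_af_k|^2\lesssim C_*\Big(\Lambda^{d-2}/A+(\Lambda'\delta_0)^2\|\nabla f\|_{L^2}^2\Big),$$
and the same bound holds for $b$. Choose first $A$ and then $\delta_0$. ∎

### 4.3 Proof of Theorem 4.1

By Lemma 4.2, some constant rotation has nonpositive cost. This proves the first claim.

For the second claim, it suffices to find, for every $\eta\in(0,1)$, a subsequence and $R^n\in\mathcal R$ with
$$\limsup_n\operatorname{dist}(R^n,R)\lesssim\eta,\qquad\limsup_n\mathcal C(\mathbf s^n,R^n)\le\mathcal C(\mathbf s,R)+O(\eta). \tag{8}$$
Hidden constants may depend on $\mathbf s$, $R$ and $\sup_n\mathcal E(\mathbf s^n)$, but not on $\eta$. All estimates are meant for large $n$.

Quantities without the index $n$ refer to $(\mathbf s,R)$. In particular $g=g_t$ is bounded, and $g_{t^n}/g\to1$ locally uniformly. By (5), we have $w^n\to w$ and $\tilde v^n\to\tilde v$ boundedly, locally in measure, and weakly in $H^1_{loc}$.

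**Step 1: an annulus of small energy.** Choose $r$ so large that $R$ is constant outside $\mathbb B_{r-1}$ and
$$\int_{|x|>r-1}\big(e^{-|x|}+g+g|\Gamma|^2\big)\le\eta .$$
Among $\lceil1/\eta\rceil$ disjoint annuli, one carries at most a fraction $\eta$ of the integral in (5) for infinitely many $n$. So, after increasing $r$ and passing to a subsequence,
$$\int_{\mathbb A}\Big(g|\nabla\tilde v^n|^2+\frac{|\nabla w^n|^2}{g}\Big)\lesssim\eta,\qquad\mathbb A=\{r-1\le|x|\le r+6\}.$$
Put $\hat v^n=I+\hat\zeta(\tilde v^n-I)$, where $\hat\zeta$ is a cut-off equal to $1$ on $\mathbb B_{r+2}$ and to $0$ outside $\mathbb B_{r+3}$. Define $\hat v$ from $\tilde v$ in the same way.

**Step 2: transport of the frame through the scales.** Let $v_\ell$ be the convolution of $\hat v^n$ with a smooth probability kernel supported in $\mathbb B_\ell$, obtained by scaling a fixed one. Choose $\delta_n\to0$ so slowly that $v_{\delta_n}-\hat v\to0$ in $H^1$. For $\ell\in(0,\delta_n]$ solve
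$$\partial_\ell G_\ell=-\tfrac12G_\ell\,\partial_\ell v_\ell\,v_\ell^{-1},\qquad G_{\delta_n}=R\,v_{\delta_n}^{-1/2}.$$
Then $G_\ell$ is a frame for $v_\ell$, and $\partial_\ell G_\ell\,G_\ell^{-1}$ is symmetric. So (3), applied in the variables $(\ell,x)$, gives
$$|\partial_\ell\Omega(G_\ell)|\lesssim|\partial_\ell v_\ell|\,|\nabla v_\ell| .$$

Let $a_n(x,\ell)$ be the mean of $|\nabla\hat v^n|$ over $\mathbb B(x,\ell)$. Both factors on the right are $O(a_n(x,\ell)\wedge\ell^{-1})$. Define
$$\mathcal M_n(x)=\sup_{\ell\le\delta_n}a_n(x,\ell),\qquad\mathfrak B_n=\{x:\ \ell\,a_n(x,\ell)>\eta\text{ for some }\ell\le\delta_n\}.$$
By the maximal inequality, $\mathcal M_n$ is bounded in $L^2$.

We have $\int_0^\infty(\mathcal M\wedge c/\ell)^2d\ell=2c\mathcal M$ for all $\mathcal M,c>0$. Hence $G_\ell$ and $\nabla G_\ell$ converge a.e. as $\ell\to0$, with a local $L^2$ majorant. The limit $G_0\in H^1_{loc}$ is a frame for $\hat v^n$, and
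$$|G_0-G_{\delta_n}|\lesssim\delta_n\mathcal M_n,\qquad|\Omega(G_0)-\Omega(G_{\delta_n})|\lesssim\begin{cases}\mathcal M_n&\text{everywhere},\\ \eta\,\mathcal M_n&\text{outside }\mathfrak B_n.\end{cases}$$

Put $R_0^n=G_0(\hat v^n)^{1/2}$. It belongs to $\mathcal R$, equals $R$ outside $\mathbb B_{r+4}$, and tends to $R$ in measure. From now on $\Gamma^n,\Omega^n,S^n,\Theta^n$ refer to the frame $G^n=R_0^n(\tilde v^n)^{-1/2}$, which equals $G_0$ on $\mathbb B_{r+2}$.

On $\mathbb B_{r+2}$, we have $\Omega(G_{\delta_n})\to\Omega$ in $L^2$. Moreover $g$ varies by at most a factor $2$ on balls of radius $2\delta_n$ that meet $\mathbb B_{r+6}$. So the maximal inequality holds with weight $g$ and an absolute constant. We obtain
$$\int_{\mathbb B_{r+5}}g|\Gamma^n|^2\lesssim1,\qquad\int_{r\le|x|\le r+5}g|\Gamma^n|^2\lesssim\eta,\qquad\int_{\mathbb B_{r+2}\setminus\mathfrak B_n}g|\Omega^n-\Omega|^2\lesssim\eta^2. \tag{9}$$

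**Step 3: a shell of small energy around $\mathfrak B_n$.** By Vitali's lemma there are disjoint balls $\mathbb B(x_k,r_k)$ with $x_k\in\mathbb B_{r+1}$ and $r_k\le\delta_n$ such that
$$\mathfrak B_n\cap\mathbb B_{r+1}\subset N(5),\qquad\eta^2r_k^{d-2}\lesssim\int_{\mathbb B(x_k,r_k)}|\nabla\hat v^n|^2 .$$
Hence $\sum_kr_k^{d-2}\le C_*$, with $C_*$ independent of $n$. For fixed $\Lambda$ and large $n$, the set $N(\Lambda)$ lies in $\mathbb B_{r+2}$, and its volume is at most a constant times $\Lambda^dC_*\delta_n^2$, which tends to zero.

Define $\Lambda_0=5$ and $\Lambda_{k+1}=\Lambda_k'$ by Lemma 4.4, and let $P=d(d-1)/2$. The shells $N(\Lambda_{(k+1)P})\setminus N(\Lambda_{kP})$, $0\le k<1/\eta$, are disjoint. By (5) and (9), one of them, say $N^+\setminus N^-$, satisfies
$$\int_{N^+\setminus N^-}\Big(g+g|\Gamma^n|^2+\frac{|\nabla w^n|^2}{g}\Big)\lesssim\eta. \tag{10}$$

By Givens elimination, the coordinate planes can be listed as $\pi_1,\dots,\pi_P$ so that every $O\in SO(d)$ has the form $O_P(\alpha_P)\cdots O_1(\alpha_1)$. Here $O_l(\alpha)$ is the rotation of $\pi_l$ by the angle $\alpha$, and $|\alpha_l|\le\pi$.

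Use the $P$ layers of the chosen shell, from the outside inwards, to obtain cut-offs $\chi_1,\dots,\chi_P$ with these properties:

- $\chi_l$ is flat in $\pi_l$;
- $\chi_l=1$ on $N^-$ and $\chi_l=0$ outside $N^+$;
- $\chi_l=1$ wherever $\chi_{l+1}>0$.

Write $\chi^{ab}$ for the cut-off that is flat in $\{a,b\}$, and put $\chi^{aa}=\chi_1$.

**Step 4: rotating the frame on $N^-$ and at infinity.** By Lemma 4.2, there is $O\in SO(d)$ with
$$-\sum_{a,b}\int_{N^-\cup\{|x|>r+5\}}w^n\,(O\Theta^n_{ab}O^\top)_{ab}\le0. \tag{11}$$
Let $\alpha_l$ be its angles. Let $\chi_\infty$ be a radial cut-off equal to $0$ on $\mathbb B_{r+4}$ and to $1$ outside $\mathbb B_{r+5}$. Define
$$\mathcal O=O_P\big(\alpha_P(\chi_P+\chi_\infty)\big)\cdots O_1\big(\alpha_1(\chi_1+\chi_\infty)\big),\qquad R^n=\mathcal O\,R_0^n\in\mathcal R .$$
The first bound in (8) holds, since $\mathcal O=I$ on $\mathbb B_r\setminus N^+$.

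Multiplying the frame by $\mathcal O$ replaces $S_a$ by $\mathcal OS_a\mathcal O^\top$ and $\Omega_a$ by $\mathcal O\Omega_a\mathcal O^\top+D_a\mathcal O\,\mathcal O^\top$. Therefore
$$\mathcal C(\mathbf s^n,R^n)=-\sum_{a,b}\int w^n(\mathcal O\Theta^n_{ab}\mathcal O^\top)_{ab}-\sum_{a,b,a',b'}\int w^n\,D_a(\mathcal O_{aa'}\mathcal O_{bb'})\,(S^n_b)_{a'b'}. \tag{12}$$

We claim that the second sum is $O(\eta)$. The part coming from $\nabla\chi_\infty$ is $O(\eta)$ by (9) and Step 1.

On $\{0<\chi_l<1\}$ we have $\mathcal O=O_l(\alpha_l\chi_l)\bar O$ with $\bar O$ constant. So the remaining part is a sum of terms $\int w^nD_a\big(F(\chi_l)\big)(S_b^n)_{a'b'}$, where
$$F(\chi)=(O_l(\alpha_l\chi)\bar O)_{aa'}\,(O_l(\alpha_l\chi)\bar O)_{bb'}-\bar O_{aa'}\bar O_{bb'} .$$
The function $F$ is uniformly Lipschitz and $F(0)=0$. There are three cases.

- If $a\in\pi_l$, the term is $O(\eta)$ by flatness and (9).
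- If $a,b\notin\pi_l$, then $F=0$.
- If $a\notin\pi_l$ and $b\in\pi_l$, put $\zeta=F(\chi_l)-F(1)\chi^{ab}$. This function vanishes outside the shell $N^+\setminus N^-$. By flatness, $D_b\zeta$ and $D_a\chi^{ab}$ are $O(\eta)$ in $L^2$. Apply (7) to $w^n\zeta$ and use (10) to obtain
$$\int w^nD_a\big(F(\chi_l)\big)S^n_b=\int w^nD_a\zeta\,S^n_b+O(\eta)=\int w^nD_b\zeta\,S^n_a+O(\eta)=O(\eta).$$

This proves the claim.

In the first sum in (12), the region in (11) contributes at most $0$. The shell and the annulus $\{r\le|x|\le r+5\}$ contribute $O(\eta)$. What remains lies in $\mathbb B_r\setminus N^+$, where $\mathcal O=I$.

Let $\zeta_0$ be a cut-off equal to $1$ on $\mathbb B_r$ and to $0$ outside $\mathbb B_{r+1}$, and put $\zeta^n_{ab}=\zeta_0(1-\chi^{ab})$. Using (9) and (10) once more,
$$\mathcal C(\mathbf s^n,R^n)\le-\sum_{a,b}\int w^n\zeta^n_{ab}\,(\Theta^n_{ab})_{ab}+O(\eta). \tag{13}$$

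**Step 5: passing to the limit.** Rewrite $[S^n_a,S^n_b]$ in (13) by means of (6), with test function $w^n\zeta^n_{ab}$. Only the derivatives $D_a$ and $D_b$ fall on $\chi^{ab}$, so these terms are $O(\eta)$. The terms containing $\nabla\zeta_0$ are $O(\eta)$ by (9). Thus
$$-\int w^n\zeta^n_{ab}\,\Theta^n_{ab}=\int\zeta^n_{ab}\,\mathfrak q^n_{ab}+O(\eta),$$
where $\mathfrak q^n_{ab}$ is the following expression, evaluated at index $n$:
$$\mathfrak q_{ab}=-w[\Omega_a,S_b]-2\iota\Big(D_bw\,\Omega_a-D_aw\,\Omega_b+w\sum_{a'}\mathsf c^{a'}_{ab}\Omega_{a'}-w[\Omega_a,\Omega_b]\Big).$$

Every term now contains a factor $\Omega$, and $\zeta^n_{ab}$ vanishes on $\mathfrak B_n$. By (5) and (9), we may therefore replace $\Omega^n$ by $\Omega$ at a cost $O(\eta)$.

After this replacement the integrand is affine in $(\nabla w^n,\nabla\tilde v^n)$, and these gradients converge weakly in $L^2(\mathbb B_{r+1})$. Their coefficients converge strongly in $L^2$, since they are products of the fixed function $\Omega$ with bounded factors that converge in measure. The other terms converge by dominated convergence. So the integral tends to $\int\zeta_0\,\mathfrak q_{ab}$.

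Finally, apply (6) to $(\mathbf s,R)$ with test function $w\zeta_0$. By the choice of $r$, we get $\sum_{a,b}\int\zeta_0(\mathfrak q_{ab})_{ab}=\mathcal C(\mathbf s,R)+O(\eta)$. This proves (8). ∎

## 5 A Time-Stepping Scheme

### 5.1 Definition of the Scheme

Let $O_1,\dots,O_J$ now denote the signed permutation matrices. For every matrix $A$ we have $\frac1J\sum_kO_kAO_k^\top=\frac1d(\operatorname{tr}A)I$.

Given a state of finite energy with $p>0$ and a rotation $R\in\mathcal R$, put $\lambda=(\varphi/p)^{1/2}$ and
$$L_0=\theta\lambda\,\sigma R\,\tilde v^{-1/2},\qquad L_k=\Big(\frac{1-\theta^2}{J}\Big)^{1/2}\lambda\,\sigma O_k\,v^{-1/2}\quad(1\le k\le J).$$
Then
$$\sum_{k=0}^JL_kML_k^\top=\varphi\Sigma,\qquad\sum_{k=0}^JL_kL_k^\top\asymp\lambda^2I, \tag{14}$$
with constants independent of $\gamma$. If $p=g$, only $L_0$ survives, and it is the leverage matrix in (1).

Let $K_\varepsilon$ be the probability density proportional to $\exp(-\sqrt{1+|x/\varepsilon|^2})$. Each of its derivatives is bounded by a multiple of $K_\varepsilon$. To a process $X$ we associate the states
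$$\mathbf s_t=\big(t,\ \mathcal L(X_t)*K_\varepsilon,\ \mathbb E[V_t;X_t\in\cdot\,]*K_\varepsilon\big).$$
For $t>0$ these states have finite energy, and all derivatives of $\log p$ and $v$ are bounded.

The scheme has three parameters: $\varepsilon\in(0,1)$, a step $h\in\{T2^{-n}:n\in\mathbb N\}$, and a positive multiple $\tau<T$ of $h$. Write $\lfloor t\rfloor$ for the last grid time not exceeding $t$. Let $W'$ be a Brownian motion independent of $(W,B,U)$.

On $[0,\tau]$ we solve $dX_t=\sigma(t,X_t)dW'_t$ with $X_0=x_0$. At each grid time $t_0\ge\tau$, choose some $R\in\mathcal A(\mathbf s_{t_0})$ and form the matrices $L_k$ from $(\mathbf s_{t_0},R)$. Put
$$\bar L=L_0*K_\varepsilon,\qquad A(\cdot,V)=\varepsilon I+\sum_{k=0}^J(L_kVL_k^\top)*K_\varepsilon .$$
On $[t_0,t_0+h]$ solve
$$dX_t=\bar L(X_t)\,\xi_t\,dW_t+\big(A(X_t,V_t)-\bar L(X_t)V_t\bar L(X_t)^\top\big)^{1/2}dW'_t. \tag{15}$$
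By Jensen's inequality, the matrix under the root is at least $\varepsilon I$. So the coefficients are smooth in $(x,z)$, and (15) has a strong solution.

The covariance $A$ is bounded and uniformly elliptic, with constants that depend only on $\gamma$ and the data. This fixes $C_0$. Since $V$ is continuous in $L^1(\mathbb P)$, the path $t\mapsto\mathbf s_t$ has a modulus of continuity $\omega$ that depends neither on the parameters nor on the chosen rotations. The same is true of the unmollified states.

**Theorem 5.1.** *For a suitable $\gamma$ there are $C<\infty$ and $h_0(\varepsilon)>0$ such that the following hold, uniformly over $h\le h_0(\varepsilon)$ and over all choices of admissible rotations.*

1. *For all $\varepsilon$ and $\tau$, we have $\int_\tau^Tt\,\mathcal E(\mathbf s_{\lfloor t\rfloor})\,dt\le C$.*
2. *For fixed $\tau$, we have $\mathcal L(X_t)\to g_t$ weakly as $\varepsilon\to0$, uniformly in $t\le T$.*

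### 5.2 Entropy Estimates

Let $q_t$ be the density of $(X_t,Z_t)$ given $U$, and put $H(t)=\mathbb E\iint q_t\log q_t$. For a mollified state define
$$\mathcal H_{ij}=\partial_i\partial_jM-\partial_iM\,M^{-1}\partial_jM,\qquad Q=\sum_{k=0}^J\int(L_k\mathcal H_{ij}L_k^\top)_{ij}.$$

**Lemma 5.2.** *There is $c_0>0$, independent of $\gamma$, such that for a.e. $t>\tau$,*
$$2H'(t)\le Q-c_0\int\lambda^2p\,|\nabla v|^2+C_\gamma\Big(1+\int|\nabla p|\Big). \tag{16}$$
*Here $L_k$ and $\lambda$ are those of time $\lfloor t\rfloor$, while $p$, $v$ and $\mathcal H$ belong to $\mathbf s_t$.*

*Proof.* Given $U$, the diffusion matrix of $(X,Z)$ is $a=a^0*K_\varepsilon+\varepsilon(I\oplus0)$, with convolution in $x$. The quadratic form of $a^0$ is
$$a^0[f,f']=\sum_k|\xi^\top L_k^\top f|^2+2\,(\xi^\top L_0^\top f)\cdot\rho\beta^\top f'+|\beta^\top f'|^2 .$$
It is uniformly elliptic because $|\rho|<1$.

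We use the entropy identity (18) of the Appendix. Put $\bar q=q*K_\varepsilon$, $f=\nabla_x\log\bar q$ and $f'=\nabla_z\log\bar q$, and write $\langle F\rangle=p^{-1}\mathbb E\int F\bar q\,dz$. Then
$$\langle V\rangle=v,\qquad\langle f\rangle=\nabla\log p,\qquad p\langle Vf_i\rangle=\partial_iM .$$

By Cauchy–Schwarz, $(\nabla q\nabla q^\top/q)*K_\varepsilon\ge\nabla\bar q\nabla\bar q^\top/\bar q$ as matrices. So the dissipation term in (18) is at least $\int p\,\langle a^0[f,f']\rangle$. In the other terms of (18), move the convolution and the $x$-derivatives onto $q$. This gives
$$2H'\le-\int p\,\langle a^0[f,f']\rangle+\sum_k\int(L_k\,\partial_i\partial_jM\,L_k^\top)_{ij}+C_\gamma\Big(1+\int p\,\langle|f|\rangle\Big).$$

Put $y_k=v^{-1}\langle VL_k^\top f\rangle$. Then
$$\langle|\xi^\top L_k^\top f|^2\rangle=y_k\cdot vy_k+\langle|\xi^\top(L_k^\top f-y_k)|^2\rangle,\qquad p\,y_k\cdot vy_k=(L_k\,\partial_iM\,M^{-1}\partial_jM\,L_k^\top)_{ij}.$$

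In the mixed term of $a^0$, write $L_0^\top f=(L_0^\top f-y_0)+y_0$. Integration by parts in $z$ shows that $\langle\xi\rho\beta^\top f'\rangle$ is bounded. Hence
$$\langle a^0[f,f']\rangle\ge\sum_ky_k\cdot vy_k+(1-|\rho|)\sum_k\langle|\xi^\top(L_k^\top f-y_k)|^2\rangle-C_\gamma\langle|f|\rangle .$$

Let $\mathcal V=\langle|f-\langle f\rangle|^2\rangle$. By (14), the second sum is at least $c\lambda^2\mathcal V$, with $c$ independent of $\gamma$. Half of it absorbs the terms in $\mathcal V^{1/2}$ that arise from $\langle|f|\rangle\le|\nabla\log p|+\mathcal V^{1/2}$. For the other half, note that $\partial_iv=\langle(V-v)(f_i-\langle f_i\rangle)\rangle$, so $|\nabla v|^2\lesssim\mathcal V$. ∎

**Lemma 5.3.** *Suppose that the $L_k$ and $\mathcal H$ are formed from the same mollified state $\mathbf s$. Then there are $c_1,C_1>0$, independent of $\gamma$, such that*
$$Q\le\mathcal C(\mathbf s,R)-c_1\gamma\int\varphi|\nabla\log p|^2+C_1\gamma\int\varphi|\nabla v|^2+\frac{C_\gamma}{t}.$$

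*Proof.* We have $\mathcal H_{ij}=p\,(v\,\partial_i\partial_j\log p+h_{ij})$, where $h_{ij}=v\,\partial_i(v^{-1}\partial_jv)$. Note that $\operatorname{tr}(v^{-1}h_{ij})=d\,\partial_i\partial_j\nu$.

On $\{w>0\}$ we have $Gv=G^{-\top}$ and $S_j=G^{-\top}(v^{-1}\partial_jv)G^\top$, with Cartesian indices. Hence $Gh_{ij}G^\top=\partial_iS_j+[\Gamma_i^\top,S_j]$. Summing over $k$ gives
$$Q=\int\varphi\Sigma^{ij}\partial_i\partial_j(\log p+\nu)-\int w\Sigma^{ij}\partial_i\partial_j\nu+\sum_{a,b}\int w\,\sigma_{ia}\sigma_{jb}\big(\partial_iS_j+[\Gamma_i^\top,S_j]\big)_{ab}.$$

For $d\ge3$, the commutator term is exactly $\mathcal C(\mathbf s,R)$. For $d=2$ it differs from $\mathcal C(\mathbf s,R)$ by $-\frac12\sum_{a,b}\int w[S_a,S_b]_{ab}$. In the plane, $[S_a,S_b]$ does not depend on $R$, so we may compute it with $R=I$. Then $|\Omega|\lesssim|\nabla v|$ on $\{w>0\}$ and $[\Omega_a,\Omega_b]=0$. Thus (6), with test functions increasing to $w$, bounds the difference by a multiple of $\int(|\nabla w|+w)|\nabla v|$.

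After one integration by parts, the terms containing $w\,\partial_i\partial_j\nu$ and $w\,\partial_iS_j$ satisfy the same bound.

Let $E$ be the set where the median in (4) equals $\log g$. On $E$ we have $\varphi\le C_\gamma g$. With constants independent of $\gamma$,
$$|\nabla w|\lesssim\varphi\big(\gamma|\nabla\log p|+\mathbb 1_E|\nabla\log g|\big),$$
$$\nabla\log\varphi=\gamma\nabla\log p+(1-\gamma)\big(\mathbb 1_E\nabla\log g+\mathbb 1_{E^c}\nabla(\log p+\nu)\big).$$
Integrate the first term of $Q$ by parts, and discard the nonpositive contribution of the $\mathbb 1_{E^c}$ term. This yields
$$\begin{aligned}Q\le\ &\mathcal C(\mathbf s,R)-c\gamma\int\varphi|\nabla\log p|^2+C\gamma\int\varphi|\nabla\log p||\nabla v|\\&+C\int\varphi\big(1+\mathbb 1_E|\nabla\log g|\big)\big(|\nabla\log p|+|\nabla v|\big).\end{aligned}$$
Young's inequality and (2) complete the proof. ∎

### 5.3 Proof of Theorem 5.1

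Fix $\gamma=\min\{\frac12,c_0/(2C_1)\}$.

**Part 1.** For fixed $\varepsilon$, the functions $M$, $\nabla p$, $p|\nabla v|^2$ and $\mathcal H_{ij}$ depend continuously in $L^1$ on the unmollified state. Indeed, they converge pointwise and are dominated by a multiple of $p$, which converges in $L^1$ by Scheffé's lemma. The continuity is uniform by compactness.

The $L_k$ and $\lambda$ are uniformly bounded. So we can choose $h_0(\varepsilon)\le\varepsilon$ such that, within one step, $M$ changes by at most $\varepsilon$ in $L^1$ and the right side of (16) changes by at most $1$.

At time $\lfloor t\rfloor$, Lemma 5.3 applies with $\mathcal C<1$ and $\lambda^2p=\varphi\asymp p$. Therefore
$$2H'(t)\le-c\,\mathcal E(\mathbf s_{\lfloor t\rfloor})+C/t .$$
Multiplying by $t$ and integrating, we find
$$\int_\tau^Tt\,\mathcal E(\mathbf s_{\lfloor t\rfloor})\,dt\le C+C\Big(\tau H(\tau)-TH(T)+\int_\tau^TH\,dt\Big).$$
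The Gaussian bounds give $H(\tau)\lesssim1+|\log\tau|$, and the second moments give $H(T)\ge-C$. Krylov's estimate, applied conditionally on $U$, bounds $\int_0^T\iint q_t^{1+1/(d+m)}$, and hence bounds $\int_\tau^TH\,dt$ from above. This proves Part 1.

**Part 2.** Take any sequence of schemes with $\tau$ fixed and $\varepsilon\to0$. By the Arzelà–Ascoli theorem, along a subsequence the states converge uniformly to some path $(t,p_t,M_t)$. We must show that $p=g$. This is clear on $[0,\tau]$.

By Fatou's lemma, the energy of the limit is integrable on $[\tau,T]$. Outside a set of times of measure $O(1/k)$, both an approximating state and the limit state lie in $\mathcal S_k$. So $(p,M)$, and with them $\varphi$, converge in $L^1([\tau,T]\times\mathbb R^d)$.

For $F\in C_c^\infty$, Itô's formula, (14) and the choice of $h_0$ give, for the scheme,
$$\frac d{dt}\mathbb EF(X_t)=\frac12\int\varphi_{\lfloor t\rfloor}\Sigma^{ij}\partial_i\partial_jF+O(\varepsilon).$$
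Consequently, in the limit, $e=p-g$ solves
$$\partial_te=\tfrac12\operatorname{div}\mathcal J,\qquad\mathcal J^i=\partial_j\big(\Sigma^{ij}(\varphi-g)\big),\qquad e_\tau=0 .$$
The energy bound gives $|\nabla e|+|\mathcal J|\le(p+g)^{1/2}\mathcal G$ for some $\mathcal G\in L^2([\tau,T]\times\mathbb R^d)$. In particular $\mathcal J\in L^1$.

Let $\Psi_\delta$ be smooth, even and convex, with $\Psi_\delta(0)=0$, $\Psi_\delta''\lesssim1/\delta$, and $\Psi_\delta'=\operatorname{sign}$ outside $[-\delta,\delta]$. For $0\le\zeta\in C_c^\infty$ and a.e. $t$,
$$\int\zeta\,\Psi_\delta(e_t)=-\frac12\int_\tau^t\!\!\int\big(\zeta\,\Psi_\delta''(e)\nabla e+\Psi_\delta'(e)\nabla\zeta\big)\cdot\mathcal J. \tag{17}$$
To justify (17), mollify the equation in $x$. Where the mollified $e$ lies in $[-\delta,\delta]$, the mollified $p+g$ is bounded. There the quadratic term is dominated by a multiple of the mollification of $\mathcal G^2$, which converges in $L^1$.

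For small $\delta$, on $\{|e|\le\delta\}\cap\operatorname{supp}\zeta$ we have
$$\varphi-g=g\big((1+e/g)^\gamma-1\big)=\mathsf b(t,x,e)\,e,$$
with $\mathsf b$ smooth and positive. On this set, therefore, $\nabla e\cdot\mathcal J\ge-C|e|(|\nabla e|+|\nabla e|^2)$. So the contribution of $\Psi_\delta''$ to (17) is at most
$$C\iint_{\{0<|e|\le\delta\}}\zeta\,\big(|\nabla e|+|\nabla e|^2\big),$$
which tends to zero with $\delta$.

We conclude that $\int\zeta|e_t|\le\frac12\iint|\nabla\zeta||\mathcal J|$. Letting $\zeta\uparrow1$ gives $p_t=g_t$ for a.e. $t$, and then for all $t$ by weak continuity. ∎

## 6 Convergence to a Calibrated Model

### 6.1 Selection of the Rotations

Write $R^h(t)$ for the rotation chosen at time $\lfloor t\rfloor$, and set $R^h(t)=I$ for $t<\tau$.

**Lemma 6.1.** *There is a rule for choosing admissible rotations with the following property. Along any sequence of schemes with $\tau\to0$ and $h\le h_0(\varepsilon)$, the maps $R^h$ are relatively compact in $L^1([0,T]\times\mathbb R^d,e^{-|x|}dt\,dx)$.*

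*Proof.* We first build a finitely branching tree of compact *cells* $\mathcal K\subset\mathcal S$. Each cell carries a rotation $R_{\mathcal K}\in\mathcal R$. For a cell $\mathcal K$ of level $k$ we require:

- **(a)** $\operatorname{dist}(R_{\mathcal K},\mathcal A(\mathbf s))<2^{-k}$ for all $\mathbf s\in\mathcal K\cap\mathcal S_k$;
- **(b)** $\operatorname{dist}(R_{\mathcal K'},R_{\mathcal K})<2^{-k}$ for every child $\mathcal K'$ of $\mathcal K$ that meets $\mathcal S_k$.

The root is $\mathcal S$, with rotation $I$. It satisfies (a) because $\mathcal S_0$ is empty.

Given a cell $\mathcal K$ of level $k$, attach to each $\mathbf s\in\mathcal K$ a rotation and a closed ball centred at $\mathbf s$, as follows.

- If $\mathcal E(\mathbf s)\le k$, use (a) to pick a rotation in $\mathcal A(\mathbf s)$ at distance less than $2^{-k}$ from $R_{\mathcal K}$.
- If $k<\mathcal E(\mathbf s)\le k+1$, pick any rotation in $\mathcal A(\mathbf s)$, and take the ball disjoint from $\mathcal S_k$.
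- If $\mathcal E(\mathbf s)>k+1$, pick $I$, and take the ball disjoint from $\mathcal S_{k+1}$.

In the first two cases, Theorem 4.1 allows us to shrink the ball so that (a) holds on it at level $k+1$. Finitely many of the concentric open balls of half the radius cover $\mathcal K$. The corresponding full balls are the children of $\mathcal K$, and (b) holds by construction.

Choose strictly decreasing dyadic steps $h_k$ such that $\omega(h_k)$ is at most half of every radius at level $k$. Let $n$ be the largest level with $h\le h_n$.

For $k\le n$, at the start of each interval of the $h_k$-grid, select a child of the current cell of level $k-1$ whose half-ball contains the current state. By the choice of $h_k$, the state stays in this child throughout the interval. Call the child $\mathcal K_k(t)$.

At a grid time $t\ge\tau$, choose $R^h(t)\in\mathcal A(\mathbf s_t)$. If $\mathcal E(\mathbf s_t)\le n$, choose it at distance less than $2^{-n}$ from $R_{\mathcal K_n(t)}$, as (a) permits. This rule uses only the past of the scheme.

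Suppose that $t\ge\tau$ and $\mathcal E(\mathbf s_{\lfloor t\rfloor})\le k\le n$. Then every cell $\mathcal K_j(t)$ with $k\le j\le n$ meets $\mathcal S_k$, and (b) gives
$$\operatorname{dist}\big(R^h(t),R_{\mathcal K_k(t)}\big)\le2^{1-k}.$$
By Theorem 5.1, the remaining times have measure at most $\tau+O(k^{-1/2})$. For fixed $k$, the step functions $t\mapsto R_{\mathcal K_k(t)}$ range over a finite set that does not depend on the scheme. Since $h\le\tau\to0$, we have $n\to\infty$, and the sequence is totally bounded. ∎

### 6.2 Proof of Theorem A

Take $\tau_n=T2^{-n}$. By Part 2 of Theorem 5.1, we can choose $\varepsilon_n\to0$ and $h\le\min\{h_0(\varepsilon_n),\tau_n\}$ so that the schemes $X^n$, run with the rule of Lemma 6.1, satisfy $\mathcal L(X^n_t)\to g_t$ uniformly in $t$.

Along a subsequence, the states converge uniformly to a path $(t,g_t,v_tg_t)$. Along a further subsequence, the rotations converge in $L^1_{loc}$ to a Borel map $R$ with values in $SO(d)$. Fatou's lemma gives $\int_0^Tt\int g|\nabla v|^2<\infty$.

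As in Section 5.3, the energy bound upgrades the convergence of $(p^n,M^n)$ to convergence in $L^1([0,T]\times\mathbb R^d)$. Hence, locally in measure, $\theta^n\to1$, $\lambda^n\to1$, and $v^n,\tilde v^n\to v$. It follows that
$$L_0^n\to L:=\sigma R\,v^{-1/2},\qquad L_k^n\to0\quad(k\ge1).$$
These functions are uniformly bounded. So $\bar L^n\to L$ in $L^{2(d+1)}_{loc}$, and the coefficient of $dW'$ in (15) tends to zero in the same space, uniformly in $V$. Krylov's estimate and the moment bounds now give
$$\sup_{t\le T}\Big|X^n_t-x_0-\int_0^tL(s,X^n_s)\,\xi_s\,dW_s\Big|\to0\quad\text{in probability.}$$

Record $U$ through its values at dyadic times, which determine it up to modification. The laws of $(X^n,W,B,Z,U)$ are tight. Let $(X,W,B,Z,U)$ be a limit point. The future increments of $(W,B)$ remain independent of $U$ and of the past of $(X,W,B,Z)$. So $(W,B)$ is a Brownian motion for the filtration generated by these processes, with $U$ included at time zero. Moreover $X_t$ has law $g_t$, and $X$ inherits Krylov's estimate.

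For bounded continuous $L'$, the integrals $\int L'(s,X^n_s)\xi_s\,dW_s$ converge in law, jointly with the processes, to $\int L'(s,X_s)\xi_s\,dW_s$. This follows by approximation with Riemann sums. Now approximate $L$ boundedly by such $L'$ in $L^{2(d+1)}_{loc}$, and apply Krylov's estimate to both $X^n$ and $X$. We obtain
$$X_t=x_0+\int_0^tL(s,X_s)\,\xi_s\,dW_s .$$

Finally, let $F$ be bounded and continuous. For dyadic $t$, and then for all $t$ by continuity,
$$\mathbb E[V_tF(X_t)]=\lim_n\mathbb E[V_tF(X^n_t)]=\int F\,v_t\,g_t .$$
Thus $\mathbb E[V_t|X_t]=v(t,X_t)$, and $X$ solves (1). ∎

## 8 Appendix

### 8.1 Gaussian Bounds

Consider a uniformly elliptic diffusion in $\mathbb R^n$ with $C_b^\infty$ coefficients, started at $x_0$. Its density is smooth and positive for $t>0$. Its spatial derivatives of order $k$ are bounded by $C_kt^{-(n+k)/2}\exp(-|x-x_0|^2/(C_kt))$; see [10, Chapter 9].

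For a nonnegative $C^2$ function $f$, Taylor's formula gives
$$\frac{|\nabla f(x)|^2}{f(x)}\lesssim\sup_{\mathbb B(x,r)}\Big(|\nabla^2f|+\frac f{r^2}\Big).$$
Taking $f=g_t$ and $r=\sqrt t$ proves (2). The same inequality shows that every Schwartz density has finite Fisher information.

### 8.2 The Entropy Identity

Let a diffusion have a uniformly elliptic diffusion matrix $a$ and a drift $b$. Assume that both are measurable in time and bounded together with all their spatial derivatives. If the initial density is a Schwartz function, the usual weighted energy estimates show that the densities $q_t$ stay bounded in the Schwartz space on bounded time intervals. Then
$$2\frac d{dt}\int q\log q=-\int\frac{\nabla q\cdot a\nabla q}{q}+\sum_{\alpha,\alpha'}\int q\,\partial_\alpha\partial_{\alpha'}a^{\alpha\alpha'}-2\int q\operatorname{div}b. \tag{18}$$
To see this, test the Fokker–Planck equation with $\log(q+\delta)$ and let $\delta\to0$.

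In Section 5 we apply (18) conditionally on $U$, from time $\tau$ onwards. At that time $X_\tau$ and $Z_\tau$ are independent, and their densities are Schwartz functions by Section 8.1.

### 8.3 Krylov's Estimate

Let $\mathcal X$ be an Itô process in $\mathbb R^n$ with bounded drift and with a bounded, uniformly elliptic diffusion matrix. Then for all Borel $f\ge0$,
$$\mathbb E\int_0^Tf(t,\mathcal X_t)\,dt\le C\,\|f\|_{L^{n+1}([0,T]\times\mathbb R^n)},$$
where $C$ depends only on $n$, $T$ and these bounds [18, Chapter 2, §3]. By duality, the density of $\mathcal X$ is bounded in $L^{1+1/n}([0,T]\times\mathbb R^n)$.
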